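\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}[section]

\title{A determinantal proof of Stanley's formula for irreducible character values of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stanley's formula for the normalised characters of the symmetric group was proved by V.~F\'eray with shifted Schur functions, and then by V.~F\'eray and P.~\'Sniady with Young symmetrizers. We give a simpler proof: we write the Specht polynomial as a single determinant and extract one coefficient. Representation theory enters only through the definition of the characters.
\end{abstract}

\section{The main theorem}

Let $S(k)$ be the symmetric group on $\{1,\ldots,k\}$, with product $(\sigma\mu)(a)=\sigma(\mu(a))$, and let $C(\sigma)$ be the set of cycles of $\sigma$, fixed points included. Write $\chi_\lambda$ for the irreducible character of $S(n)$ indexed by a partition $\lambda\vdash n$. The \emph{normalised character} at $\mu\in S(k)$ is
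$$\widehat{\chi}_\lambda(\mu)=n(n-1)\cdots(n-k+1)\,\frac{\chi_\lambda(\mu)}{\chi_\lambda(\mathrm{Id})}.$$
Here $\mu$ is completed by $n-k$ fixed points if $k\leq n$, and the value is $0$ if $k>n$.

Fix a positive integer $m$. The statement needs two more definitions.
\begin{itemize}
\item Let $\mathbf{p}=(p_1,\ldots,p_m)$ and $\mathbf{q}=(q_1\geq\cdots\geq q_m)$ be sequences of positive integers. The partition $\mathbf{p}\times\mathbf{q}$ consists of $m$ stacked rectangles, the $s$-th of which has $p_s$ rows of length $q_s$.
\item A \emph{coloured permutation} is a pair $(\sigma,\varphi)$ with $\sigma\in S(k)$ and $\varphi:C(\sigma)\to\{1,\ldots,m\}$. These pairs form the set $S(k)^{(m)}$. We also write $\varphi(a)$ for the colour of the cycle containing $a$. Given $\mu\in S(k)$, each cycle $\gamma$ of $\sigma\mu$ receives the colour
\begin{equation}\label{psi}
\psi(\gamma)=\max_{a\in\gamma}\varphi(a).
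\end{equation}
\end{itemize}

\begin{Th}\label{main}
For all $k,m\geq1$, all $\mu\in S(k)$ and all $\mathbf{p},\mathbf{q}$ as above,
\begin{equation}\label{stanley}
\widehat{\chi}_{\mathbf{p}\times\mathbf{q}}(\mu)=(-1)^k\sum_{(\sigma,\varphi)\in S(k)^{(m)}}\ \prod_{\beta\in C(\sigma)}p_{\varphi(\beta)}\prod_{\gamma\in C(\sigma\mu)}\bigl(-q_{\psi(\gamma)}\bigr).
\end{equation}
\end{Th}

R.~Stanley proved the case $m=1$ in \cite{St1} and conjectured the general case in \cite{St2}. After work of A.~Rattan \cite{Ra} on the terms of top degree, V.~F\'eray \cite{Fe} proved the conjecture, using Jucys--Murphy elements and two formulas for shifted Schur functions. The simplest earlier proof that we know, and the closest to ours, is that of V.~F\'eray and P.~\'Sniady \cite[Section~2]{FS}; see also its adaptation to generalised characters by F.~Scarabotti \cite{Sc}. From \cite{FS} we borrow the idea of summing first over distinct boxes of $\lambda$ and then over arbitrary ones. The new point is that the summand is a determinant. A remark at the end compares the two arguments.

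In Section~\ref{objects} we express $\widehat{\chi}_\lambda(\mu)$ as a sum of $k\times k$ determinants. In Section~\ref{proof} we expand them and obtain (\ref{stanley}).

\section{Useful objects}\label{objects}

We regard $\lambda\vdash n$ as the set of boxes $x=(i,j)$ with $1\leq j\leq\lambda_i$, and we put $\row(x)=i$ and $\col(x)=j$. The boxes are numbered once and for all, so that $S(n)$ permutes them. The symbol $[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{The Specht polynomial}

Take one variable $z_x$ for each box, and let $g\in S(n)$ act on polynomials by $z_x\mapsto z_{g(x)}$. The \emph{Specht polynomial} of $\lambda$ is
\begin{equation}\label{specht}
\Delta=\prod_{\substack{\col(x)=\col(y)\\ \row(x)<\row(y)}}(z_y-z_x)
=\det\Bigl(z_x^{\row(y)-1}\,[\col(x)=\col(y)]\Bigr)_{x,y\in\lambda}.
\end{equation}
The two expressions agree because the matrix is block diagonal, with one Vandermonde block for each column of $\lambda$.

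We use Specht's definition \cite{Sp} of the irreducible characters: \emph{$\chi_\lambda$ is the character of the vector space $W_\lambda$ spanned by the polynomials $g\Delta$, $g\in S(n)$.} This is the usual Specht module \cite[Section~2.3]{Sa}. Indeed, encode a tabloid by the monomial in which the entries of its $i$-th row have exponent $i-1$; the polytabloids then become the polynomials $g\Delta$.

\subsection{A central element}

Fix $\mu\in S(k)$. For an injection $f:\{1,\ldots,k\}\to\lambda$, let $\mu_f\in S(n)$ send $f(a)$ to $f(\mu(a))$ for every $a$ and fix the other boxes. Let
$$K=\sum_{f\text{ injective}}\mu_f .$$
This is the normalised conjugacy class of \cite{KO,IK}. The following fact is classical. We prove it directly, without appealing to the irreducibility of $W_\lambda$.

\begin{Lem}\label{eigen}
We have $K\Delta=\widehat{\chi}_\lambda(\mu)\,\Delta$.
\end{Lem}

\begin{proof}
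Since $g\mu_fg^{-1}=\mu_{g\circ f}$, the element $K$ commutes with $S(n)$. Hence $K\Delta$, like $\Delta$, changes sign when two variables of the same column are exchanged. It is therefore divisible by $\Delta$, and comparing degrees gives $K\Delta=\kappa\Delta$ for a constant $\kappa$. Being central, $K$ then acts by $\kappa$ on all of $W_\lambda$. As $K$ is a sum of $n(n-1)\cdots(n-k+1)$ conjugates of $\mu$, taking its trace on $W_\lambda$ gives $\kappa=\widehat{\chi}_\lambda(\mu)$. (If $k>n$, the sum is empty and both sides vanish.)
\end{proof}

\subsection{A determinantal formula}

\begin{Th}\label{detformula}
For every partition $\lambda$ and every $\mu\in S(k)$,
\begin{equation}\label{det}
\widehat{\chi}_\lambda(\mu)=\sum_{(i_1,j_1),\ldots,(i_k,j_k)\in\lambda}\det\Bigl([i_{\mu(a)}=i_b]\,[j_a=j_b]\Bigr)_{1\leq a,b\leq k},
\end{equation}
where the sum runs over all $k$-tuples of boxes, distinct or not.
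\end{Th}

\begin{proof}
We extract the coefficient of the monomial $Z=\prod_{x}z_x^{\row(x)-1}$ in Lemma~\ref{eigen}. By (\ref{specht}), the polynomial $g\Delta$ is the determinant of a matrix whose row $x$ involves only the variable $z_{g(x)}$. The coefficient of $Z$ in $g\Delta$ can thus be taken one row at a time, and it equals
$$D(g)=\det\Bigl([\row(g(x))=\row(y)]\,[\col(x)=\col(y)]\Bigr)_{x,y\in\lambda}.$$
If $g(x)=x$, row $x$ of this matrix has entries $[x=y]$, as in the identity matrix. In particular $D(\mathrm{Id})=1$, so Lemma~\ref{eigen} gives
\begin{equation}\label{inj}
\widehat{\chi}_\lambda(\mu)=\sum_{f\text{ injective}}D(\mu_f).
\end{equation}
For the same reason, $D(\mu_f)$ equals its principal minor on the boxes $f(1),\ldots,f(k)$. If we write $f(a)=(i_a,j_a)$, this minor is the determinant in (\ref{det}). The remaining terms of (\ref{det}) are zero, because a repeated box produces two equal columns in the matrix.
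\end{proof}

\noindent\emph{Example.} For $\mu=(1\,2)$ the determinant in (\ref{det}) is $[i_1=i_2]-[j_1=j_2]$. We recover the classical value $\sum_i\lambda_i^2-\sum_j(\lambda'_j)^2$, where $\lambda'$ is the conjugate partition.

\section{Proof of Stanley's formula}\label{proof}

Take $\lambda=\mathbf{p}\times\mathbf{q}$ and expand the determinant in (\ref{det}), writing the running permutation as $\sigma\mu$:
$$\det\Bigl([i_{\mu(a)}=i_b]\,[j_a=j_b]\Bigr)_{a,b}
=\sum_{\sigma\in S(k)}\sgn(\sigma\mu)\prod_{a=1}^k[i_{\mu(a)}=i_{\sigma\mu(a)}]\,[j_a=j_{\sigma\mu(a)}].$$
The product is $1$ exactly when $\mathbf{i}=(i_a)$ is constant on the cycles of $\sigma$ and $\mathbf{j}=(j_a)$ is constant on the cycles of $\sigma\mu$. For a fixed $\sigma$, let us count the $k$-tuples of boxes with this property.

Choosing $\mathbf{i}$ means choosing a row of $\lambda$ for each cycle $\beta$ of $\sigma$. To do so, we pick a rectangle $\varphi(\beta)\in\{1,\ldots,m\}$ and then one of its $p_{\varphi(\beta)}$ rows. Once $\mathbf{i}$ is chosen, the value of $\mathbf{j}$ on each cycle $\gamma$ of $\sigma\mu$ can be any positive integer not exceeding
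$$\min_{a\in\gamma}\lambda_{i_a}=\min_{a\in\gamma}q_{\varphi(a)}=q_{\psi(\gamma)}.$$
The last equality follows from (\ref{psi}), since $\mathbf{q}$ is non-increasing. Therefore
$$\widehat{\chi}_{\mathbf{p}\times\mathbf{q}}(\mu)=\sum_{(\sigma,\varphi)\in S(k)^{(m)}}\sgn(\sigma\mu)\prod_{\beta\in C(\sigma)}p_{\varphi(\beta)}\prod_{\gamma\in C(\sigma\mu)}q_{\psi(\gamma)}.$$
As $\sgn(\sigma\mu)=(-1)^k(-1)^{|C(\sigma\mu)|}$, this is (\ref{stanley}), and Theorem~\ref{main} is proved. \qed

\bigskip

\noindent\emph{Remark (comparison with \cite{FS}).} The proof of F\'eray and \'Sniady reaches the count made in this section after four steps:
\begin{enumerate}
\item it quotes the theorem that the Young symmetrizer, multiplied by $\chi_\lambda(\mathrm{Id})/n!$, is an idempotent generating the irreducible module;
\item it computes a trace in the regular representation, which treats the case $k=n$;
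\item it descends to $k<n$ by showing that a factorisation $\mu=\sigma_1\sigma_2$ in $S(n)$ contributes only if both factors fix every fixed point of $\mu$;
\item it removes the injectivity condition by a sign-reversing involution on factorisations.
\end{enumerate}
The variant in \cite{Sc} replaces the trace by an average over conjugation, but it still relies on the symmetrizer and on steps 3 and 4.

Here steps 1 and 2 give way to Lemma~\ref{eigen}, which rests on the divisibility of an alternating polynomial by the Vandermonde determinant and treats every $k$ at once. Steps 3 and 4 need no separate argument, because the determinant is expanded only at the very end: they amount to deleting rows of the identity matrix and noticing two equal columns.

Several of the ingredients have appeared before. The number $D(g)$ is the sign that \cite[Section~2.1]{FS} attaches to $g^{-1}$ by counting column inversions, so (\ref{inj}) is equivalent to a formula proved there. Reading an eigenvalue from one coefficient of a polytabloid is a standard way of treating the sum of all transpositions. A determinant indexed by boxes and related to (\ref{specht}) is used by A.~Garsia and M.~Haiman \cite{GH} for another purpose. We know of no earlier proof of Theorem~\ref{main} through the determinants (\ref{det}).

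\end{document}
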